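# Coalescence of nucleons from resonance decays into deuteron, tritium, helium-3 and their antinuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of cosmic antinuclei fluxes rely on coalescence weights that are applied event by event to the output of Monte Carlo generators. Most deuterons contain a nucleon from a strong decay, which existing models either treat as instantaneous or follow along classical trajectories. Neither treatment conserves energy. We replace them by a Hamiltonian model of decay and binding that can be solved exactly for any mass number, nuclear force and resonance line shape. The resulting per-event weights need no new fit parameter, conserve energy, respect unitarity and contain the earlier weights as limits. They depend on the off-shell mass of the parent, for the Δ(1232) at the level of 50%. We prove that classical propagation gives the correct deuteron yield once the pion energy is integrated out, but that it misplaces the Δ line in the pion–deuteron system. For the Hulthén wave function and a source radius of 1 fm, the centroid of the line is too low by more than 20 MeV. For helium-3 and tritium, classical propagation fails also for the integrated yield, and we derive the leading correction.

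## 1 Introduction

Slow antideuterons and antihelium nuclei in cosmic rays would be an almost background-free signal of dark matter [1]. Both this signal and the secondary flux are computed with coalescence models, which project a state of several antinucleons onto the bound state [2]. Nothing below distinguishes matter from antimatter, so we speak of nucleons and nuclei.

Kachelrieß, Ostapchenko and Tjemsland [3] turned this projection into a weight for single Monte Carlo events. They combined the momentum distribution of a generator with a Gaussian source of radius $\sigma$. For a Gaussian deuteron wave function of width $d$, a pair with momentum difference $2\mathbf q$ then has the weight

$$
w_0=3\zeta\,e^{-q^2d^2},\qquad \zeta=\Big(\frac{d^2}{d^2+4\sigma^2}\Big)^{3/2}. \tag{1}
$$

Later work added realistic wave functions for the deuteron [4] and for $A=3$ [5], unequal emission times of two nucleons [6], corrections to the smoothness approximation [7], and sources constrained by femtoscopy [8].

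Resonance decays have remained classical in all these models. They are not a small effect: ALICE infers from pion–deuteron correlations that about 90% of the deuterons in $pp$ collisions form after such decays [9]. In Ref. [3], strong decays are part of the instantaneous source. In Refs. [4,6], the particles move on straight lines until the later nucleon is born, and the overlap is evaluated there, in the spirit of Remler's formalism [10]. The pion is left untouched, so each deuteron loses the relative kinetic energy of the pair plus the binding energy. This matters, because the pion–deuteron spectrum is now used to discriminate between coalescence and pion-catalysed reactions [11]. For $A=3$, straight-line propagation also omits the force between the nucleons that were born first.

Some of the necessary ingredients are known from other problems. The time–energy distribution of a decaying resonance is not the product of an exponential and a Breit–Wigner function [12]. The formation of a hadronic molecule and a pion from a pair created at one point is described by a triangle graph [13]. To our knowledge, neither has been turned into an event-by-event coalescence model with an extended source.

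In this work, we construct such a model and solve it. The main result is the weight (9), which takes the explicit forms (12) for the deuteron and (19) for helium-3 and tritium. The work is analytical, and all numbers follow from closed formulas.

## 2 Deuteron formation from decaying resonances

We keep the number $A$ of baryons general up to Eq. (9), since Section 3 uses the same derivation. The model is defined by three assumptions.

1. As in Ref. [3], the primary baryons appear at $t=0$ and are nonrelativistic in the frame of the nucleus. They are treated as distinguishable, with spin and isospin absorbed into a constant $S_A$. We take $S_2=3/8$ and $S_3=1/12$ from Ref. [3]; the derivation does not depend on these values.
2. A parent $i$ of mass $M_i$ becomes a nucleon by emitting a pion that does not rescatter. The recoil momentum $\mathbf k_i$ is constant across the resonance line, and its directions are summed incoherently.
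3. Two nucleons interact as soon as both exist, while the parents move freely.

### 2.1 Derivation

We label each baryon by the momentum $\mathbf p_i$ that it has as a nucleon. Its energy is $\epsilon_i=m+p_i^2/2m$ after the decay and $E_i=M_i+(\mathbf p_i+\mathbf k_i)^2/2M_i$ before. If $I$ is the set of nucleons that already exist and $V_I$ is their interaction, the baryons evolve with

$$
H_I=\sum_{i\in I}\epsilon_i+\sum_{i\notin I}E_i+V_I . \tag{2}
$$

To describe the decays, we borrow the translation representation of Lax and Phillips [14]. Each parent receives a coordinate $y_i\in\mathbb R$ that increases at unit speed. For $y_i<0$ the parent is present. For $y_i>0$ it has decayed, $y_i$ is the flight time of the pion, and $-i\partial/\partial y_i$ is the pion energy $\omega_i$. The full Hamiltonian is

$$
H=-i\sum_i\frac{\partial}{\partial y_i}+H_{I(y)} , \tag{3}
$$

where $I(y)$ contains the prompt nucleons and all $i$ with $y_i>0$. It does not depend on time, so the total energy is conserved. The momentum $\mathbf P=\sum_i\mathbf p_i$ is conserved too, and we keep it fixed.

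The initial state is $\Psi\prod_i f_i(-y_i)$, where $\Psi$ describes the baryons. The birth amplitudes $f_i(t)$ vanish for $t<0$, are integrable, and satisfy $\int|f_i|^2dt=1$. Along the characteristics of Eq. (3), the birth times $t_i=t-y_i$ are constant. The Schrödinger equation is therefore solved by

$$
\Psi_t(y)=\prod_if_i(t_i)\;U(t)\Psi,\qquad U(t)=\mathcal T\exp\Big[-i\int_0^t ds\,H_{I(s)}\Big], \tag{4}
$$

with $I(s)=\{i:t_i<s\}$ and $t_i=0$ for prompt nucleons. For $f=\sqrt\Gamma e^{-\Gamma t/2}$, the part of the state with $y<0$ keeps its shape and decays as $e^{-\Gamma t/2}$. This is the usual Weisskopf–Wigner description of a resonance [15].

Let $T=\max_it_i$ be the last birth time, and let $\varphi$ be the nucleus, with energy $E_A$. For $t>T$ we have $\langle\varphi|U(t)=e^{-iE_A(t-T)}\langle\varphi|U(T)$. We project Eq. (4) onto $\varphi$ and onto the pion states $e^{i\omega_iy_i}/\sqrt{2\pi}$, and change variables from $y_i$ to $t_i$. The region $T>t$ has vanishing norm as $t\to\infty$. Up to an overall phase, the transition amplitude is then $\langle\chi_\omega|\Psi\rangle$, with

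$$
\langle\chi_\omega|=\int\prod_i\Big[\frac{dt_i}{\sqrt{2\pi}}\,f_i(t_i)\,e^{i\omega_it_i}\Big]\,e^{iE_AT}\,\langle\varphi|U(T). \tag{5}
$$

Products over birth times and pion energies run over the parents only. No expansion in the nuclear force or in the widths has been made. Plancherel's theorem gives

$$
\int d\omega\,|\chi_\omega\rangle\langle\chi_\omega|=\int\prod_i dt_i\,|f_i(t_i)|^2\;U^\dagger(T)|\varphi\rangle\langle\varphi|U(T)\le 1 , \tag{6}
$$

where $d\omega=\prod_i d\omega_i$. Summed over a complete set of final baryon states, the left-hand side equals one.

Next we connect Eq. (5) to the event generator, which contains no nuclear force. For $V_I=0$, the same steps give the amplitude $\Psi(p)\prod_i\hat f_i(\delta_i)$ for free nucleons, with

$$
\delta_i=\omega_i+\epsilon_i-E_i,\qquad \hat f(\delta)=\int\frac{dt}{\sqrt{2\pi}}f(t)e^{i\delta t}. \tag{7}
$$

Thus $\delta_i$ is the offset of the parent mass from $M_i$, and $|\hat f_i|^2$ is the line shape. The exponential $f$ gives the Breit–Wigner amplitude $\hat f=i\sqrt{\Gamma/2\pi}/(\delta+i\Gamma/2)$. The generator samples events from $G(p)\prod_i|\hat f_i(\delta_i)|^2$, where $G$ is the diagonal of the primary density matrix $\rho$.

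The off-diagonal elements of $\rho$ carry the size of the source. With $p_\pm=p\pm l/2$ and $\sum_i\mathbf l_i=0$, we write

$$
\rho(p_+,p_-)=G(p)\,g\,e^{-\sigma^2\sum_il_i^2/2},\qquad g=\frac{\sqrt{G(p_+)G(p_-)}}{G(p)} . \tag{8}
$$

Setting $g=1$ gives the factorised Wigner function of Ref. [3], which need not be a quantum state. The square root, familiar from the Schell model of optics [16], repairs this. Indeed, Eq. (8) is the mixture of the pure states $\sqrt{G}\,e^{-i\sum\mathbf p_i\cdot\mathbf x_i}$, with independent Gaussian positions $\mathbf x_i$ of width $\sigma$. Hence $\rho\ge0$, and its diagonal is exactly $G$.

The yield is $S_A\langle\chi_\omega|\rho|\chi_\omega\rangle$. Dividing its integrand by the distribution that the generator samples, we obtain the per-event weight

$$
\boxed{\;w=\frac{S_A}{\prod_i|\hat f_i(\delta_i)|^2}\int dl\;g\,e^{-\sigma^2\sum_il_i^2/2}\,\chi^*_\omega(p_+)\,\chi_\omega(p_-)\;} \tag{9}
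$$

Here $dl=\prod_{i<A}d^3l_i/(2\pi)^3$, and wave functions are normalised with the same measure. The weighted events reproduce the exact spectrum of the model, jointly in $\mathbf P$ and all $\omega_i$. Single weights can be negative. However, by Eq. (6) and $\rho\ge0$, the expected yield in every bin is non-negative, and the total is at most $S_A$ per candidate.

We now specialise to the deuteron, with $\mathbf p_{1,2}=\mathbf P/2\pm\mathbf q$ and binding energy $B$. No force acts before $T$, so $U(T)$ is diagonal in momentum. Collecting the phases in Eq. (5) gives $\chi_\omega^*=\varphi^*F$, with

$$
F(\mathbf q)=\int\prod_i\frac{dt_i}{\sqrt{2\pi}}f_i(t_i)\,e^{i\Phi},\qquad \Phi=\sum_i\delta_it_i-uT,\qquad u=\frac{q^2}{m}+B . \tag{10}
$$

The quantity $u$ is the energy released when the pair binds. For one parent, $F=\hat f(\delta-u)$, so the pion carries this energy away. For two Breit–Wigner parents, we set $z_i=\delta_i+i\Gamma_i/2$. The ordering $t_1<t_2$ contributes a term proportional to $1/[(z_1+z_2-u)(z_2-u)]$, and adding the opposite ordering gives

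$$
F=-\frac{\sqrt{\Gamma_1\Gamma_2}}{2\pi}\,\frac{z_1+z_2-2u}{(z_1+z_2-u)(z_1-u)(z_2-u)} . \tag{11}
$$

For one Breit–Wigner parent, let $\mu=mM/(m+M)$, and let $\mathbf v=(\mathbf p_1+\mathbf k)/M-\mathbf p_2/m$ be the velocity of the parent relative to the spectator. At fixed $\omega$, replacing $\mathbf q$ by $\mathbf q_\pm=\mathbf q\pm\mathbf l/2$ changes $\delta-u$ by $\mp\mathbf v\cdot\mathbf l/2-l^2/8\mu$. Equation (9) then becomes

$$
w=S_2\int\frac{d^3l}{(2\pi)^3}\,g\,e^{-\sigma^2l^2}\varphi^*(\mathbf q_+)\varphi(\mathbf q_-)\,\frac{\delta^2+\Gamma^2/4}{\big(\delta-u-l^2/8\mu\big)^2+(\Gamma+i\mathbf v\cdot\mathbf l)^2/4}. \tag{12}
$$

The nuclear force enters only through $\varphi$ and $B$. For an unpolarised source, the D wave is included by replacing $\varphi^*\varphi$ with $\varphi_S(q_+)\varphi_S(q_-)+\varphi_D(q_+)\varphi_D(q_-)P_2(\hat{\mathbf q}_+\cdot\hat{\mathbf q}_-)$.

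### 2.2 Recovering the semi-classical weights

Set $g=1$. For $\Gamma\to\infty$, the last fraction in Eq. (12) tends to one. Inserting $\varphi=(4\pi d^2)^{3/4}e^{-q^2d^2/2}$ then gives exactly Eq. (1).

At finite widths, we average the weight over the line shapes. Plancherel's theorem turns $\int d\omega\,F(\mathbf q_+)F^*(\mathbf q_-)$ into the average of $e^{i\Phi(\mathbf q_+)-i\Phi(\mathbf q_-)}$ over the birth times. Since $\Phi$ is quadratic in $\mathbf q$, this phase factor equals $e^{-i\mathbf l\cdot\Delta\mathbf r}$ with $\Delta\mathbf r=-\nabla_q\Phi$. The vector $\Delta\mathbf r$ is the change of the separation along the classical trajectories between $0$ and $T$. Hence

$$
\bar w\equiv\int d\omega\prod_i|\hat f_i|^2\,w=S_2\int\prod_idt_i|f_i|^2\int d^3r\,\mathcal S(\mathbf r)\,\mathcal D(\mathbf r+\Delta\mathbf r,\mathbf q), \tag{13}
$$

where $\mathcal S=(4\pi\sigma^2)^{-3/2}e^{-r^2/4\sigma^2}$ and $\mathcal D$ is the deuteron Wigner function. This is the classical propagation used in Refs. [4,6]. For one Breit–Wigner parent, it replaces the last fraction in Eq. (12) by $\Gamma/(\Gamma+i\mathbf v\cdot\mathbf l)$.

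Classical propagation is therefore exact for the deuteron yield summed over pion energies, for arbitrary line shapes. It is not exact event by event, because $w$ depends on $\delta$ and $\bar w$ does not.

### 2.3 Energy transferred to the pion

We compare the pion spectra obtained with $w$ and with $\bar w$, for one Breit–Wigner parent and real $\varphi$. Both spectra have the same area. Their centroids are defined with a symmetric cut-off, because of the Breit–Wigner tails.

At fixed $\mathbf q$, the energies $\omega$ and $\delta$ differ by a constant. The classical spectrum is symmetric about $\delta=0$. At fixed $\mathbf q$ and $\mathbf l$, the exact one is symmetric about $\delta=X$, where $X=u+l^2/8\mu$, and has the area $\Gamma/(\Gamma+i\mathbf v\cdot\mathbf l)$. The imaginary part is odd in $\mathbf l$ and drops out. The exact centroid thus exceeds the classical one by

$$
\Delta\omega=\frac{\langle Xh\rangle}{\langle h\rangle},\qquad h=\frac{\Gamma^2}{\Gamma^2+(\mathbf v\cdot\mathbf l)^2}, \tag{14}
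$$

where $\langle\cdot\rangle$ is the average with the measure $G\,g\,e^{-\sigma^2l^2}\varphi(q_+)\varphi(q_-)\,d^3q\,d^3l$.

For the Hulthén wave function,

$$
\varphi(q)\propto\frac1{(q^2+\alpha^2)(q^2+\beta^2)},\qquad \alpha=0.23\ {\rm fm}^{-1},\quad\beta=1.61\ {\rm fm}^{-1}, \tag{15}
$$

this measure is positive. Therefore $\Delta\omega>B$ for every $G$, $\sigma$ and $\Gamma$.

The shift is in fact much larger than $B$. Take $G$ constant over the relevant momenta. For $\sigma\to\infty$, only $\mathbf l=0$ contributes, and $\Delta\omega$ is the mean kinetic energy of the deuteron plus $B$. This equals $\alpha(\alpha+\beta)/m=17.6$ MeV for any width. For finite $\sigma$, the inequality $h\le1$ and the Cauchy–Schwarz inequality give

$$
\Delta\omega\ge\langle Xh\rangle\ge\frac{\langle X\rangle^2}{\langle X\rangle+\langle X(\mathbf v\cdot\mathbf l)^2\rangle/\Gamma^2}. \tag{16}
$$

The moments are evaluated in Appendix A. For $\sigma=1$ fm, the limit $\Gamma\to\infty$ gives $\Delta\omega=\langle X\rangle$, which lies between 41 and 44 MeV. For the physical Δ, with $M=1232$ MeV, $\Gamma=117$ MeV and $k=0.30$ GeV in the deuteron frame, we find

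$$
\Delta\omega>20\ {\rm MeV}. \tag{17}
$$

Classical propagation thus loses at least nine times the binding energy per deuteron.

### 2.4 Numerical implementation

For each candidate, the event record supplies the momenta, the parents and their mass offsets. One draws $A$ Gaussian vectors with variance $1/\sigma^2$ per component and subtracts their mean to obtain the $\mathbf l_i$. Then

$$
\frac{S_A}{A^{3/2}(2\pi\sigma^2)^{3(A-1)/2}}\;\frac{g\;{\rm Re}\,[\chi^*_\omega(p_+)\chi_\omega(p_-)]}{\prod_i|\hat f_i(\delta_i)|^2} \tag{18}
$$

is an unbiased estimator of $w$. No Wigner function has to be tabulated, and no momentum in the event has to be changed. An anisotropic source only changes the covariance of the $\mathbf l_i$.

The factor $g$ requires an estimate of $G$ from a first pass of the generator. If $G$ is a Gaussian in $\mathbf q$ with variance $\Delta_q^2$ per component, $g$ simply replaces $\sigma^2$ by $\sigma^2+1/(8\Delta_q^2)$. It can therefore be dropped for broad distributions.

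## 3 Formation of helium-3 and tritium

Equations (5) and (9) apply unchanged to $A=3$. For $n$ Breit–Wigner parents, we split the time integral into the $n!$ orders of birth. Each order defines a chain of sets $I_0\subset\dots\subset I_{n-1}$, starting from the prompt nucleons. A stage $I$ of duration $s$ contributes the factor $\exp[is(E_A+\sum_{j\notin I}(\omega_j+i\Gamma_j/2)-H_I)]$. Integrating over the durations gives

$$
\langle\chi_\omega|=\prod_j\Big(i\sqrt{\tfrac{\Gamma_j}{2\pi}}\Big)\sum_{\rm orders}\langle\varphi|R_{I_{n-1}}\cdots R_{I_0},\qquad
R_I=\Big[E_A+\sum_{j\notin I}\big(\omega_j+\tfrac i2\Gamma_j\big)-H_I\Big]^{-1}. \tag{19}
$$

Only the last stage contains two nucleons. Its resolvent is $R^0+R^0\,t_{NN}R^0$, where $R^0$ is the free resolvent and $t_{NN}$ is the two-nucleon $t$ matrix. Thus no three-body scattering problem has to be solved, and three-body forces enter only through $\varphi$ and $E_A$. The deuteron pole of $t_{NN}$ supplies the path $d+\Delta\to{}^3{\rm He}+\pi$ with no extra parameter.

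Because of this pair interaction, the argument leading to Eq. (13) fails for $A=3$. To quantify the failure, we take $G$ constant. Then $\rho$ is proportional to the multiplication operator

$$
\mathcal S=\exp\Big[-\sum_i\frac{(\mathbf x_i-\bar{\mathbf x})^2}{2\sigma^2}\Big],
$$

where $\bar{\mathbf x}$ is the mean position. By Eq. (6), the integrated yield is proportional to the average over birth times of

$$
Y=\langle\varphi|U(T)\,\mathcal S\,U^\dagger(T)|\varphi\rangle . \tag{20}
$$

Classical propagation gives the same expression with the force omitted from $U$, which we call $Y_0$.

We assume a symmetric, rapidly decreasing $\varphi$, and smooth central pair potentials with bounded derivatives. Expanding in time,

$$
U\mathcal SU^\dagger=\mathcal S-i\int_0^T ds\,[H_{I(s)},\mathcal S]-\int_0^Tds\int_0^sds'\,[H_{I(s)},[H_{I(s')},\mathcal S]]+\dots \tag{21}
$$

The remainder involves a triple commutator, which is a differential operator with bounded coefficients. The momentum moments of the evolved state grow at most polynomially with $T$. After averaging over lifetimes of order $\tau$, the remainder is therefore $O(\tau^3)$.

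The potentials commute with $\mathcal S$, so they first appear as the outer operator of the double commutator. The potential $V_{ij}$ acts for $s>t_{ij}=\max(t_i,t_j)$. It contributes $\nabla_iV_{ij}\cdot\nabla_i\mathcal S/m_i(s')$ and the same term with $i\leftrightarrow j$, where $m_i(s')$ is the mass of baryon $i$ at time $s'$. With $\eta_i=1-m/M_i$, the time integrals give

$$
\int_{t_{ij}}^Tds\int_0^s\frac{ds'}{m_i(s')}=\frac{(T-t_{ij})(T+t_{ij}-2\eta_it_i)}{2m}. \tag{22}
$$

Furthermore, $\nabla_i\mathcal S=-(\mathbf x_i-\bar{\mathbf x})\mathcal S/\sigma^2$. By symmetry, each of the six ordered pairs contributes one sixth of the virial $\sum_{i<j}r_{ij}V'(r_{ij})$. Denoting averages over birth times by a bar, we arrive at

$$
\frac{\bar Y-\bar Y_0}{\bar Y_0}=\frac{C\,\mathcal K}{m\sigma^2}+O(\tau^3),\qquad
\mathcal K=\frac{\langle\varphi|\mathcal S\sum_{i<j}r_{ij}V'(r_{ij})|\varphi\rangle}{2\langle\varphi|\mathcal S|\varphi\rangle}, \tag{23}
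$$

where

$$
C=\frac16\sum_{i\ne j}\overline{(T-t_{ij})(T+t_{ij}-2\eta_it_i)} . \tag{24}
$$

The coefficient $C$ is positive, since $\eta_i<1$ and $t_i\le t_{ij}\le T$. For one, two and three equal parents with lifetime $\tau$, Appendix B gives

$$
C_1=\tfrac23\tau^2,\qquad C_2=\big(1-\tfrac\eta6\big)\tau^2,\qquad C_3=\big(\tfrac{11}9-\tfrac{7\eta}{18}\big)\tau^2 . \tag{25}
$$

For the Δ, these are 1.9, 2.7 and 3.2 fm². The quantity $\mathcal K$ is positive for any purely attractive force. For a large source, the virial theorem makes it equal to the mean kinetic energy of the nucleus, whatever the pair potential. In both cases, classical propagation underestimates the yield at this order.

For the Gaussian nucleus of Ref. [3], with rms radius $b$, the case of one parent can be solved to all orders. This state is the ground state of pairwise oscillator forces with frequency $\Omega=1/(mb^2)$. The two prompt nucleons alone oscillate with frequency $\sqrt{2/3}\,\Omega$.

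The coordinate $\boldsymbol\xi=(\mathbf x_1-\mathbf x_2)/\sqrt2$ separates, and the remaining motion cancels in $Y/Y_0$. After a time $t$, the variance of each component of $\boldsymbol\xi$ is $\frac{b^2}{2}[1+\frac12\sin^2(\sqrt{2/3}\,\Omega t)]$ with the force and $\frac{b^2}2(1+\Omega^2t^2)$ without it. Averaging $e^{-\xi^2/2\sigma^2}$ then gives

$$
\frac{Y}{Y_0}=\left[\frac{b^2+2\sigma^2+b^2\Omega^2t^2}{b^2+2\sigma^2+\frac12b^2\sin^2(\sqrt{2/3}\,\Omega t)}\right]^{3/2}. \tag{26}
$$

This ratio exceeds one for every birth time $t>0$ and grows like $t^3$. Its expansion agrees with Eq. (23), because $\mathcal K=3\sigma^2/[mb^2(b^2+2\sigma^2)]$ for this wave function.

For three Δ parents, $\sigma=1$ fm and $b=1.76$ to $1.96$ fm, Eq. (23) gives a correction of 2–3%. Realistic nuclei have a much larger kinetic energy, about 50 MeV [17]. Using this value for $\mathcal K$ gives 10–17% for one to three Δ parents. The last figure is only an order-of-magnitude estimate, since neither the short-lifetime limit nor the large-source limit is well satisfied there.

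## 4 Comparison with earlier models

The weight (1) is the limit of zero lifetime with $g=1$. At $q=0$ it exceeds $S_2=3/8$ whenever $\sigma<\sqrt3\,d/2\simeq2.8$ fm. For a narrow momentum distribution, it therefore predicts more deuterons than unitarity allows. Equations (6) and (8) exclude this for every $G$.

The difference from classical propagation persists even for a large source, where Eqs. (12) and (13) give

$$
\frac{w}{\bar w}=\frac{\delta^2+\Gamma^2/4}{(\delta-u)^2+\Gamma^2/4}. \tag{27}
$$

For a Δ parent and $q=150$ MeV, this ratio is 0.65, 0.83 and 1.53 at $\delta=-\Gamma/2$, $0$ and $\Gamma/2$, respectively.

Nor does the classical weight become correct for a narrow parent. At $\Gamma=0$, the denominator of Eq. (12) vanishes on two spheres in $\mathbf l$, which intersect only if $\delta\ge u$. On the peak, where $\delta=O(\Gamma)$, the integral of the inverse denominator thus stays finite, and $w=O(\Gamma^2)$. In contrast, $\bar w$ is of order $\Gamma$ for $\mathbf v\neq0$ and positive $\varphi$. The classical weight on the peak is then too large by an unbounded factor.

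Two further limits connect Eq. (12) with the works mentioned in the introduction. With $\bar\delta=\delta-X$, its inverse denominator equals

$$
\int_0^\infty dt\,e^{-(\Gamma+i\mathbf v\cdot\mathbf l)t}\,\frac{2\sin(2\bar\delta t)}{\bar\delta}.
$$

For $X=0$, this contains the oscillating lifetime distribution known from pion interferometry [12]. For a point source and constant $G$, the $\mathbf q$ integral over $\varphi F$ is instead the triangle graph of Ref. [13], with the deuteron as the molecule.

We have not compared the model with data. The measured pion–deuteron peak lies below the free Δ position, which Ref. [11] attributes to p-wave rescattering of the pion. That effect is absent here. The shift (17) has the opposite sign, and it is missing from the coalescence baseline used in that comparison.

## 5 Conclusion

We have derived per-event coalescence weights in which the source, the resonance decays and the binding are all treated quantum mechanically. They conserve energy, obey unitarity and accept any nuclear wave function. Beyond the input of Ref. [3], they need only the resonance parameters and, for $A=3$, the two-nucleon $t$ matrix.

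For deuterons, the solution justifies classical propagation for the integrated yield and corrects it for the pion–deuteron spectrum. For helium-3 and tritium, it corrects the integrated yield too.

These results are exact within the three assumptions of Section 2, two of which are idealisations for a state as broad as the Δ. First, the recoil varies across a real resonance line. One may insert the recoil of each event into Eq. (12), as in the triangle graph, but the normalisation (6) is then only approximate. Second, a parent–nucleon force would change the shift (14). Equations (5), (9) and (19) remain valid if such a force is added to $H_I$. Including it, and refitting $\sigma$ with an event generator, are the next steps towards updated antinuclei fluxes.

## Appendix A: Moments of the Hulthén wave function

We work at $\mathbf P=0$ with constant $G$. Then $\mathbf v=(\mathbf q+\mathbf Q)/\mu$ with $\mathbf Q=\mu\mathbf k/M$. We use $B=\alpha^2/m$ and define

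$$
a_\pm=q_\pm^2+\alpha^2,\qquad c_\pm=q_\pm^2+\beta^2,\qquad \Lambda=\alpha+\beta,\qquad \kappa=\beta^2-\alpha^2,
$$

$$
e_\lambda=\int_0^\infty dr\,e^{-r^2/4\sigma^2-\lambda r}=\sqrt\pi\,\sigma\,e^{\lambda^2\sigma^2}{\rm erfc}(\lambda\sigma),\qquad \mathcal N=e_{2\alpha}-2e_\Lambda+e_{2\beta}.
$$

Let $X'=(a_++a_-)/2m$, so that $X=X'-\eta l^2/8m$. In position space, $\varphi\propto(e^{-\alpha r}-e^{-\beta r})/r$, and the operator $mu=-\nabla^2+\alpha^2$ maps this function to $\kappa e^{-\beta r}/r$. Hence

$$
m\langle X'\rangle=\kappa\,\frac{e_\Lambda-e_{2\beta}}{\mathcal N}. \tag{A.1}
$$

A factor $l^2$ replaces $\mathcal S$ by $-\nabla^2\mathcal S\le3\mathcal S/2\sigma^2$. Since $\varphi^2$ and $\varphi\,u\varphi$ are positive in position space,

$$
\langle X'\rangle-\frac{3\eta}{16m\sigma^2}\le\langle X\rangle\le\langle X'\rangle,\qquad \langle X'l^2\rangle\le\frac{3\langle X'\rangle}{2\sigma^2}. \tag{A.2}
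$$

Next, $\mathbf q\cdot\mathbf l=(a_+-a_-)/2$. Using the symmetry $\mathbf l\to-\mathbf l$, the integrand of $\langle X'(\mathbf q\cdot\mathbf l)^2\rangle$ can be written as $(c_+-c_-)^2/(4m\,a_+c_+c_-)$. Its $\mathbf q$ integral converges and may be evaluated term by term in dimensional regularisation:

$$
\int\frac{d^3q}{(2\pi)^3}\Big[\frac{c_+}{a_+c_-}-\frac2{a_+}+\frac{c_-}{a_+c_+}\Big]=\frac1{4\pi}\Big[\alpha-\beta+\frac\kappa l\arctan\frac l\Lambda+\frac{l^2}\Lambda\Big]. \tag{A.3}
$$

The Gaussian average over $\mathbf l$ maps $\arctan(l/\lambda)/l$ to $e_\lambda$, and $l^2$ to $3/2\sigma^2$. The normalisation integral is $\mathcal N/(4\pi\kappa^2)$. Thus

$$
m\langle X'(\mathbf q\cdot\mathbf l)^2\rangle=\frac{\kappa^2}{4\mathcal N}\Big[\alpha-\beta+\kappa e_\Lambda+\frac3{2\sigma^2\Lambda}\Big]. \tag{A.4}
$$

The cross term in $(\mathbf v\cdot\mathbf l)^2$ is odd in $\mathbf q$. Isotropy and Eq. (A.2) therefore give

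$$
\mu^2\langle X(\mathbf v\cdot\mathbf l)^2\rangle\le\langle X'(\mathbf q\cdot\mathbf l)^2\rangle+\frac{Q^2\langle X'\rangle}{2\sigma^2}. \tag{A.5}
$$

For $\sigma=1$ fm, we have $(e_{2\alpha},e_\Lambda,e_{2\beta})=(1.1287,\,0.4850,\,0.2973)$ fm. Equations (A.1) and (A.4) then equal $1.045\ {\rm fm}^{-2}$ and $2.356\ {\rm fm}^{-6}$. For the Δ, $\eta=0.238$, $\mu=2.70\ {\rm fm}^{-1}$, $\Gamma=0.593\ {\rm fm}^{-1}$ and $Q=0.66\ {\rm fm}^{-1}$. It follows that

$$
m\langle X\rangle\ge0.99\ {\rm fm}^{-2},\qquad m\langle X(\mathbf v\cdot\mathbf l)^2\rangle/\Gamma^2\le1.01\ {\rm fm}^{-2}.
$$

The right-hand side of Eq. (16) increases with $\langle X\rangle$. With $1/m=41.5$ MeV fm², it exceeds 20 MeV, which proves Eq. (17).

## Appendix B: Averages over birth times

Only the two nucleons born first contribute to Eq. (24). Let their birth times be $s_1\le s_2$, and let $\theta=T-s_2$. For equal exponential lifetimes, $\theta$ is exponential with mean $\tau$ and is independent of $s_1$ and $s_2$. Therefore

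$$
C=\tfrac16\,\overline{2\theta(\theta+2s_2)-2\eta\theta(s_1+s_2)}=\tfrac23\tau^2+\tfrac23\tau\bar s_2-\tfrac13\eta\tau(\bar s_1+\bar s_2).
$$

For one, two and three parents, $(\bar s_1,\bar s_2)$ equals $(0,0)$, $(0,\tau/2)$ and $(\tau/3,5\tau/6)$, respectively. This gives Eq. (25).
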